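\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\D{\mathcal D}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\p{\partial}
\def\la{\lambda}
\def\gL{\Lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\End{\operatorname{End}}

\title[Linear symmetries of quantum K-theory]
{Linear symmetries of permutation-equivariant quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Givental proved that the range $\L$ of the big J-function in permutation-equivariant quantum K-theory is preserved by certain exponentials of $q$-difference operators. For every projective target, we find all continuous linear symmetries of $\L$ congruent to the identity. They are given by the same formula, with the exponent running over a larger algebra, which we describe. When quantum cohomology is generically semisimple, this algebra is obtained from the $q$-difference operators by adjoining $q$-derivatives and completing. For operators not congruent to the identity, we show that invariance of $\L$ can be tested on a single point. Along the way we reconstruct $\L$, for any target, from the symmetrized J-function.
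\end{abstract}

\maketitle

\section*{The cone and its symmetries}

Let $\L$ be the range of the big J-function in the genus-$0$ permutation-equivariant quantum K-theory of a target space $X$. For $X=pt$, Givental \cite{G4} showed that $\L$ is invariant under the operators
\[ \Gamma(D):=e^{\sum_{k>0}\Psi^k(D)/k(1-q^k)},\]
where $D$ is a small $q$-difference operator with constant coefficients. He later extended this to any $X$ \cite[Theorem 1]{G8}, and then to $D$ with coefficients polynomial in Novikov's variables \cite[Theorem 3]{G10}. These theorems supply symmetries of $\L$. Our aim is to find all of them.

Let $X$ be a connected complex projective manifold. We identify $K:=K^0(X)\otimes\CC$ with $H^{even}(X;\CC)$ by the Chern character. Fix nef integer classes $p_1,\dots,p_s$ with ample sum, put $P_i=e^{-p_i}$ and $\theta_i=Q_i\p_{Q_i}$, and give a curve $\beta$ the weight $Q^d$, where $d_i=p_i(\beta)$. We allow $p_i=0$; this is the case for all $i$ when $X=pt$. The ground ring is $\gL=\gL_0[[\la,Q]]$, where $\gL_0$ is any $\la$-algebra over $\CC$, and $\gL_+=(\la,Q)$. Auxiliary variables $u,v,\mu$ will sometimes be adjoined to $\gL$ and $\gL_+$. The Adams operation $\Psi^k$ raises them, as well as $\la$, $Q_i$ and $q$, to the power $k$. Put
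\[ \K=(K\otimes\gL_0\otimes\CC(q))[[\la,Q]],\qquad \K_+=(K\otimes\gL_0[q^{\pm1}])[[\la,Q]].\]
The big J-function $\J$ is defined on $\gL_+\K_+$, and $\L\subset 1-q+\gL_+\K$ is its range.

Our input from geometry is the adelic characterization of $\L$ (see \cite{GT}, the first section of \cite{G8}, and \cite[Theorem 1]{G10}), together with the Riemann--Roch theorem in fake quantum K-theory (\cite{CG}, \cite[Section 5]{GT}). We recall them in the form we need. Expand functions of $q$ at $\zeta\in\CC^\times$ by putting $q=\zeta e^z$. A series is {\em regular} if it has no pole at $z=0$, and an operator is regular if it preserves regular series. On series in $z$, we let $\Psi^m$ act through $K$ and $\gL$ and by $z\mapsto m^2z$. (This combines the substitutions $q\mapsto q^m$ and $q\mapsto q^{1/m}/\zeta$ in the papers cited.) On $\End K$ it acts by conjugation.

The tangent spaces of the fake cone are spanned by the columns of $M(\tau)=\Delta S^{-1}_{\tau+\tau_0}$. Here $S^{-1}$ is the fundamental solution of big quantum cohomology, $\Delta$ is the Euler--Maclaurin factor of the Riemann--Roch theorem, and $\tau_0\in H^{\geq4}(X)$ is the shift which cancels the pole of $\Delta$. Thus $M$ is a power series in $\tau\in K$ and $Q$ with coefficients in $\End K((z))$, and its constant term is multiplication by a unit of $K[[z]]$. It satisfies the quantum differential and divisor equations
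\begin{equation}\label{qde}
z\p_aM=-M\circ(a\bullet),\qquad (z\theta_i-p_i)M=z\p_{p_i}M,
\end{equation}
where $\p_a$ is the $\tau$-derivative along $a\in K$, and $\bullet$ is the quantum product at $\tau+\tau_0$. For $\tau\in K\otimes\gL_+$ and a root of unity $\zeta$ of order $m$, put
\[ N^\zeta_\tau=\nabla_\zeta\,\Psi^m(M(\tau)).\]
Here $\nabla_\zeta$ is a certain unit of $K[[z]]$ built from $T_X$ and $\zeta$, with $\nabla_1=1$. For $\zeta$ of infinite order, put $N^\zeta_\tau=1$. Let $E_\tau$ consist of those $f\in\K$ for which $(N^\zeta_\tau)^{-1}f$ is regular at every $\zeta\in\CC^\times$. The adelic characterization reads:

\medskip

{\em For $f\in1+\gL_+\K$, we have $(1-q)f\in\L$ if and only if $f\in E_\tau$ for some $\tau\in K\otimes\gL_+$.}

\medskip

By an {\em operator} on $\K$ we mean a continuous map which is linear over $\gL_0[[\la]]$ and $\CC[q^{\pm1}]$. Given a basis $\{r_j\}$ of $\gL_0$, an operator has a unique expansion $\sum\la^nr_jB_{n,j}$, where the $B_{n,j}$ are continuous $\CC(q)$-linear operators on $K(q)[[Q]]$. The {\em order} of such an operator $B$ is the largest $n$ for which its image lies in $(Q)^n$. Limits of operators will refer to this order. Each $B$ is the convergent sum of its homogeneous components $Q^eg_e$, $e\in\ZZ^s$. Here $g_e$ is a {\em multiplier}: it acts on $Q^dK$ by a matrix $g_e(d)$, which vanishes unless $d+e\geq0$.

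Let $\nu_i\geq 1$ be the least integer with $p_i^{\nu_i}=0$. Introduce the translations and the {\em $q$-derivatives}
\[ y_i=P_iq^{\theta_i},\qquad \eth_i=Q_i^{-1}(1-y_i)^{\nu_i}.\]
The latter preserve power series in $Q$, since $(1-P_i)^{\nu_i}=0$. Let $\D$ be the algebra generated by $q^{\pm1},Q_i,y_i^{\pm1},\eth_i$. Its homogeneous elements are uniquely written as $Q^ag(y,q)\eth^c$, where $g$ is a Laurent polynomial and $a_ic_i=0$ for all $i$. We set
\begin{equation}\label{adams}
\Psi^k\big(Q^ag(y,q)\eth^c\big)=Q^{ka}g(y^k,q^k)\eth^{kc}.
\end{equation}

One more algebra is needed. It depends only on the quantum cohomology of $X$:
\[ \H=\{h\in K[[z]] : M^{-1}hM\ \text{is regular identically in $\tau$ and $Q$}\}.\]
Call a multiplier $g$ {\em smooth} if all $g(d)$ are multiplications by elements of $K[q^{\pm1}]$, and the following holds. For every root of unity $\zeta$, of order $m$ say, on each residue class of $d$ modulo $m$ we have
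\begin{equation}\label{smooth}
g(d)|_{q=\zeta e^z}=\gamma(zd-p)\quad\text{for some }\gamma\in(\Psi^m\H)[[x_1,\dots,x_s]].
\end{equation}
Let $\E$ consist of the continuous operators $\sum Q^eg_e$ with all $g_e$ smooth. Clearly $\D\subset\E$. Let $\E_\gL$ consist of the operators $\sum\la^nr_jB_{n,j}$ with all $B_{n,j}\in\E$.

\medskip

{\tt Theorem 1.} {\em (a) For every $X$, the operations \eqref{adams} extend to continuous $\CC$-linear maps $\Psi^k:\E\to\E$ with the following property. An operator $G\equiv1\bmod\la$ satisfies $G\L\subset\L$ if and only if
\[ G=e^{\sum_{k>0}\Psi^k(D)/k(1-q^k)}\quad\text{for some }D\in\la\E_\gL,\]
and this $D$ is unique.

(b) If the big quantum cohomology of $X$ is generically semisimple, in particular if $X=pt$, then $\E$ is the closure of $\D$.}

\medskip

{\tt Remarks.} (1) On $\E_\gL$, the map $\Psi^k$ acts on $\la$ and $r_j$ as well. For $D$ polynomial in $Q_i$ and $y_i^{\pm1}$, the ``if'' part is the theorem of \cite{G10}, and for $D$ free of $Q$ it is that of \cite{G4,G8}. Our proof of this part adapts Givental's argument. (The sequences of inputs used in \cite{G10} amount to taking for $\gL_0$ an algebra of sequences, with $(\Psi^ka)_r=\Psi^k(a_{kr})$.)

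(2) Those operators do not exhaust the symmetries, even for $X=pt$. On $\CC P^N$, $N\geq0$, the symmetry $\Gamma(\la\eth)$ lowers degrees in $Q$. The closure of $\D$ also contains operators such as $\sum_n\prod_{0\leq j<n}(1-q^{-j}y)^{N+1}$, a cyclotomic series of the kind studied by Habiro \cite{Ha}.

(3) The hypothesis of (b) means that $(K[[\tau,Q]],\bullet)$ has no nilpotents. It holds, for instance, for toric manifolds \cite{Ir}. It cannot be omitted: if $X$ contains no rational curves, then $\H=K[[z]]$, and multiplication by any class lies in $\E$. Outside the closure of $\D$, our maps $\Psi^k$ involve choices, and we do not claim that they are multiplicative.

(4) Operators not congruent to $1$ are treated in Theorem 2.

\section*{Operators preserving the ruling spaces}

Let $\E^\zeta$ be the algebra of continuous $\CC((z))$-linear operators $B$ on $K((z))[[Q]]$ such that $(N_\tau^\zeta)^{-1}BN_\tau^\zeta$ is regular for all ground rings and all $\tau$. Here $B$ is extended linearly over all variables other than $Q$. This condition is a system of polynomial identities, each involving finitely many coefficients of $\tau$. So it suffices to check it over the rings $\CC[[v,Q]]$, where $v$ is a finite set of variables. The algebra $\E^\zeta$ is closed under limits. Also, $Q^aB\in\E^\zeta$ implies $B\in\E^\zeta$, because $Q^a$ commutes with $N^\zeta_\tau$.

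\medskip

{\tt Proposition 1.} {\em (a) For $B\in\E^1$, the operator $M(\tau)^{-1}BM(\tau)$ is congruent modulo $z$ to the quantum multiplication by an element $\sigma_\tau(B)\in K\otimes\gL$.

(b) For a root of unity $\zeta$, a multiplier with values in $K((z))$ lies in $\E^\zeta$ if and only if it has the form \eqref{smooth} on each residue class.

(c) A continuous operator on $K(q)[[Q]]$ lies in $\E$ if and only if it lies in $\E^\zeta$ for all $\zeta\in\CC^\times$.}

\medskip

{\tt Proof.} (a) Put $\tilde B=M^{-1}BM$. Replace $\tau$ by $\tau+va$, where $a\in K\otimes\gL$, and differentiate at $v=0$. By \eqref{qde}, the result is $[a\bullet,\tilde B]/z$, which must be regular. So modulo $z$ the operator $\tilde B$ commutes with all $a\bullet$, and therefore equals $(\tilde B1)\bullet$.

It follows that $[\E^1,\E^1]\subset z\E^1$. Note that $\E^1$ contains $Q_i$. It also contains $x_i:=z\theta_i-p_i$, since \eqref{qde} gives $M^{-1}x_iM=z\theta_i-(p_i+\theta_i\tau)\bullet$.

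(b) Take $\zeta=1$ first, and let $\G$ be the algebra of $K((z))$-valued multipliers in $\E^1$. Putting $\tau=0$ and $Q=0$ shows that $g(0)$ is regular for $g\in\G$. Since $[g,Q_i]/z\in\E^1$, the algebra $\G$ is stable under the operations
\[ \delta_ig(d)=\big(g(d+1_i)-g(d)\big)/z,\]
where $1_i$ is the $i$th basis vector. Newton's formula
\[ g(d)=\sum_{n\geq0}(\delta^ng)(0)\prod_i\binom{d_i}{n_i}z^{n_i}\]
exhibits $g(d)$ as a power series in $z$ and $zd$. Such a series is determined by its values on any residue class of $d$. As the $p_i$ are nilpotent, $g(d)=\gamma(zd-p)$ for a unique $\gamma\in K[[z,x]]$.

Thus $\G$ is a subalgebra of $K[[z,x]]$ containing $z$ and the $x_i$. It is closed in the $(z,x)$-adic topology, because each of its defining identities involves finitely many Taylor coefficients of finitely many $g(d)$. Hence it is stable under $\p/\p x_i=z^{-1}\log(1+z\delta_i)$. Together with $\gamma$ it therefore contains $\gamma|_{x=0}=\sum_n(-x)^n\gamma^{(n)}/n!$, and likewise every Taylor coefficient of $\gamma$. The elements of $\G$ free of $x$ form $\H$. So $\G=\H[[x]]$.

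Now let $\zeta$ have order $m$, and put $\Phi=\nabla_\zeta\Psi^m$. The space $K((z))[[Q]]$ is the direct sum of the images of $Q^r\Phi$, $0\leq r_i<m$. Define the {\em blocks} $B_{r'r}$ of an operator $B$ by $BQ^r\Phi=\sum_{r'}Q^{r'}\Phi B_{r'r}$. Then
\begin{equation}\label{blocks}
(N_\tau^\zeta)^{-1}BN_\tau^\zeta\,(Q^r\Psi^mf)=\sum_{r'}Q^{r'}\Psi^m(M^{-1}B_{r'r}Mf).
\end{equation}
As $\Psi^m$ is injective on $\CC[[v,Q]]$, we see that {\em $B\in\E^\zeta$ if and only if all its blocks lie in $\E^1$.} A $K((z))$-valued multiplier $g$ is block diagonal, with $g(d)=\Psi^m(g_{rr}(d'))$ for $d=r+md'$. Since $\Psi^m(zd'-p)=m(zd-p)-mzr$, statement (b) follows from the case $\zeta=1$.

(c) The ``only if'' part follows from (b). For the converse, we first show that $\E^1$ contains the homogeneous components of each of its elements $B$. The commuting operations $z^{-1}[x_i,\cdot\,]$ preserve $\E^1$ and do not lower the order. On operators of degree $e$, the $i$th of them is $e_i$ plus the nilpotent operation $-z^{-1}[p_i,\cdot\,]$. Only finitely many components of $B$ have order $<n$. So a suitable polynomial in these operations takes $B$ to any given component, up to terms of order $\geq n$. It remains to let $n\to\infty$.

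By passing to blocks, we get the same for every $\E^\zeta$. (For $\zeta$ of infinite order it is obvious.) Cancelling powers of $Q$, we are reduced to a multiplier $g$ which lies in all $\E^\zeta$.

Fix $d$, and let $\zeta$ have order $m>\max d_i$. Then $\Phi^{-1}g(d)\Phi$ is the value at $0$ of a multiplier from $\E^1$. By (a) at $\tau=0$ and $Q=0$, it is regular, and is a cup product modulo $z$. Thus the rational matrix $g(d)$ is a cup product at infinitely many values of $q$, and hence identically. Now (b) applies at all roots of unity, and at other $\zeta$ the function $g(d)$ is regular. So $g$ is smooth. $\square$

\section*{Adams operations}

For a root of unity $\zeta$ of order $m$, define a ring homomorphism $F_\zeta:\E^1\to\E^\zeta$ by letting $F_\zeta(B)$ be block diagonal, with all diagonal blocks equal to $B$. It multiplies degrees by $m$ and does not lower the order. By \eqref{blocks},
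\begin{equation}\label{frob}
(N_\tau^\zeta)^{-1}F_\zeta(B)N_\tau^\zeta\equiv\Psi^m(\sigma_\tau(B)\bullet)\mod z.
\end{equation}

\medskip

{\tt Proposition 2.} {\em The operations \eqref{adams} extend to $\CC$-linear maps $\Psi^k:\E\to\E$, with $\Psi^1=\operatorname{Id}$, which do not lower the order and satisfy
\begin{equation}\label{cong}
\Psi^{ml}(B)\equiv F_\zeta(\Psi^lB)\mod z\E^\zeta
\end{equation}
for all $B\in\E$, all $m,l\geq1$, and all $\zeta$ of order $m$.}

\medskip

To construct them, we must approximate local operators by global ones. Let $W\subset K$ be the $\CC[p]$-module generated by the graded components of the coefficients of all the values $g(d)$ of all smooth multipliers. It is graded, so $\Psi^mW=W$.

\medskip

{\tt Lemma 1.} {\em Let $\Sigma$ be a finite set of roots of unity. For $\zeta\in\Sigma$, let $Q^eg_\zeta\in\E^\zeta$ have order $\geq n$, where the multipliers $g_\zeta$ take values in $W[[z]]$ and $e$ is independent of $\zeta$. Then there exists $Q^eg\in\E$ of order $\geq n$ with $Q^e(g-g_\zeta)\in z\E^\zeta$ for all $\zeta\in\Sigma$.}

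\medskip

{\tt Proof.} Put $\H'=\H\cap W[[z]]$. We claim that
\begin{equation}\label{span}
\CC[p]\,\H'=W[[z]].
\end{equation}
Let $W_0\subset W$ be the reduction of the left side modulo $z$. Let $g$ be smooth, and let $\gamma$ be one of its series \eqref{smooth}. The values of $\gamma(\xi-p)$ at $\xi=zd$ lie in $W[[z]]$ for all $d$ in a residue class. Hence its coefficients lie in $W$, and so do those of $\gamma$. Thus $\gamma\in(\Psi^m\H')[[x]]$, and therefore $g(d)|_{q=\zeta}\in\Psi^mW_0$ for all $\zeta$ of order $m$.

Write $g(d)=\sum_jg^j(q)$ with $g^j\in H^{2j}(X)[q^{\pm1}]$, and let $\ell$ be a linear form vanishing on $W_0$. The Laurent polynomial $\sum_jm^{-j}\ell(g^j)$ vanishes at all primitive $m$th roots of unity, and its degree is bounded independently of $m$. So it is zero for all large $m$, and hence each $\ell(g^j)$ is zero. This shows that $W_0=W$, and \eqref{span} follows by Nakayama's lemma.

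For $\zeta\in\CC^\times$, let $V^\zeta$ be the module of $W[[z]]$-valued multipliers $g$ with $Q^eg\in\E^\zeta$. For a finite set $S$ of degrees $d\geq0$ with $d+e\geq0$, let $V^\zeta_S\subset W[[z]]^S$ be the restriction of $V^\zeta$ to $S$. If $\zeta$ has infinite order, then $V_S^\zeta=W[[z]]^S$. For roots of unity, let $b$ bound the coordinates of $-e$ and of the elements of $S$. For $d\in S$, consider the multiplier
\[ \rho_d=\prod_i\ \prod_{0\leq j\leq b,\ j\neq d_i}(1-q^{-j}y_i)^{\nu_i}.\]
It vanishes on $S\setminus\{d\}$, and at all $d'$ with $d'+e\not\geq0$. Its value at $d$ is invertible in $K((z))$, and is a unit of $\CC[p][[z]]$ when $\zeta$ has order $m>b$. The products of $\rho_d$ with $(\Psi^m\H')[x]$ lie in $V^\zeta$. By \eqref{span}, their values at $d$ fill $\rho_d(d)W[[z]]$. So $V_S^\zeta$ has finite codimension in $W[[z]]^S$, and this codimension is zero for all but finitely many $\zeta$.

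Consequently the $V_S^\zeta$ are the completions of a $\CC[q^{\pm1}]$-submodule $V_S\subset W[q^{\pm1}]^S$. For $S\subset S'$, the restriction $V_{S'}\to V_S$ is onto, since this is true of all completions. With $\pi=\prod_{\zeta\in\Sigma}(q-\zeta)$, we have
\[ V_S/\pi V_S=\bigoplus_{\zeta\in\Sigma}V^\zeta_S/zV_S^\zeta.\]

Start with $g_S=0$ on the set $S$ of admissible degrees with $|d+e|<n$, where all $g_\zeta$ vanish. Suppose that $g_S\in V_S$ represents the classes of the $g_\zeta$ in this direct sum, and let $S'\supset S$. Choose $g_{S'}\in V_{S'}$ which represents them on $S'$. Its restriction differs from $g_S$ by an element of $\pi V_S$. We lift this element to $\pi V_{S'}$ and subtract it, so that $g_{S'}$ extends $g_S$. Exhausting all degrees, we obtain a multiplier $g$. Each $\E^\zeta$ is closed under limits. Hence $Q^eg$ lies in all $\E^\zeta$, and $Q^e(g-g_\zeta)/z\in\E^\zeta$ for $\zeta\in\Sigma$. By Proposition 1(c), $Q^eg\in\E$. $\square$

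\medskip

{\tt Proof of Proposition 2.} Consider $B\in\D$ first. The operations \eqref{adams} do not lower the order, because $g(y^k,q^k)$ acts on $Q^d$ by $\Psi^k(g(Pq^d,q))$. The operator $\Psi^{ml}B$ is obtained from $\Psi^lB$ by raising the generators $T=q,Q_i,y_i,\eth_i$ to the power $m$. So \eqref{cong} reduces to $F_\zeta(T)\equiv T^m$. We have $F_\zeta(q)=e^{m^2z}$ and $F_\zeta(Q_i)=Q_i^m$. On the residue class $r$ we have $F_\zeta(y_i)=y_i^me^{-mr_iz}$. Finally, modulo $z\E^\zeta$,
\[ Q_i^mF_\zeta(\eth_i)=(1-F_\zeta(y_i))^{\nu_i}\equiv\prod_{j=0}^{m-1}(1-q^{-j}y_i)^{\nu_i}=Q_i^m\eth_i^m,\]
and $Q_i^m$ can be cancelled.

Next, choose homogeneous elements of $\D$ which give a basis of its associated graded space for the order filtration. Complete them by homogeneous elements to such a system for $\E$. Every element of $\E$ is uniquely a linear combination of these, with finitely many terms of each order. For a basis element $B\notin\D$ of degree $e$, define $\Psi^kB$, of degree $ke$, by induction on $k$. Namely, \eqref{cong} asks for one congruence at each $\zeta\neq1$ with $\zeta^k=1$. The operators $F_\zeta(\Psi^{k/m}B)$ which occur in them have degree $ke$, multipliers with values in $W[[z]]$, and order at least that of $B$. Lemma 1 supplies $\Psi^kB$. Now extend by linearity and continuity. $\square$

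\section*{Proof of Theorem 1}

We begin with some facts about changing the ground ring.

\medskip

{\tt Lemma 2.} {\em (i) The set $\L$ is closed.

(ii) Let $f$ lie in $\L$ over $\gL[[\mu]]$. Suppose that $f$ is polynomial in $\mu$ modulo each power of $(\la,Q)$, and that $f\equiv1-q$ modulo $(\la,Q)$. Then $f|_{\mu=1}\in\L$.

(iii) If $G\L\subset\L$ over $\gL$, then the same holds over $\gL[[v]]$.}

\medskip

{\tt Proof.} Let $[f]_+$ be the Laurent polynomial part of $f$. An element $f\in1-q+\gL_+\K$ lies in $\L$ exactly when its {\em defect} $f-\J([f]_+-1+q)$ vanishes. The defect is continuous in $f$, which gives (i). It commutes with continuous homomorphisms of $\la$-algebras fixing the weights of curves. In (ii), the defect is defined over the subring $\gL_0[\mu][[\la,Q]]$ of $\gL[[\mu]]$. It vanishes there, so we may put $\mu=1$. In (iii), for $f\in\L$ the defect of $Gf$ is a power series in $v$ which vanishes under all substitutions $v_i=\la^{n_i}$, $n_i>0$. Such a series is zero: in one variable, its first non-zero coefficient would be divisible by all powers of $\la$. $\square$

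\medskip

{\tt Sufficiency in (a).} Let $D\in\la\E_\gL$ and $\mathbf D=\sum_k\Psi^k(D)/k(1-q^k)$. Let $f\in E_\tau$ with $f\equiv1$. Extend $\sigma_\tau$ linearly over $\gL_0[[\la]]$, and consider the equation
\[ \frac{d\tau(t)}{dt}=\sum_{l>0}\frac{\sigma_{\tau(t)}(\Psi^lD)}{l^2},\qquad\tau(0)=\tau.\]
The time $t$ is fixed by the Adams operations. Since $D$ is divisible by $\la$, Picard's iterations converge $\la$-adically to a solution with coefficients in $\gL_0[t]$. We show that $e^{t\mathbf D}f\in E_{\tau(t)}$.

At $\zeta$ of infinite order, $\mathbf D$ is regular and there is nothing to prove. Let $\zeta$ have order $m$, and put $N=N^\zeta_{\tau(t)}$. The coefficient $1/k(1-q^k)$ has polar part $-1/k^2z$ if $m$ divides $k$, and is regular otherwise. Hence, by \eqref{cong}, \eqref{frob} and \eqref{qde}, modulo regular operators we have
\[ N^{-1}\mathbf DN\equiv-\frac{1}{m^2z}\,\Psi^m\Big(\sum_{l>0}\frac{\sigma_{\tau(t)}(\Psi^lD)\bullet}{l^2}\Big)=\Psi^m\Big(-\frac{\dot\tau\,\bullet}{z}\Big)=N^{-1}\dot N.\]
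Therefore $\varphi=N^{-1}e^{t\mathbf D}f$ satisfies the equation $\dot\varphi=(N^{-1}\mathbf DN-N^{-1}\dot N)\varphi$, in which the operator is regular and divisible by $\la$. At $t=0$ the series $\varphi$ is regular. By induction on the power of $\la$, it is regular for all $t$. Taking $t=1$, we conclude that $\Gamma(D)\L\subset\L$.

\medskip

{\tt Necessity in (a).} Let $G\equiv1\bmod\la$ preserve $\L$. Suppose that $G\equiv\Gamma(D)\bmod\la^n$ for some $D\in\la\E_\gL$; for $n=1$ we can take $D=0$. The operator $G'=\Gamma(-D)G$ preserves $\L$, and
\[ G'\equiv1+\frac{\la^nB}{1-q}\mod\la^{n+1},\qquad B=\sum_jr_jB_j.\]
We claim that all $B_j$ lie in $\E$.

Fix $\tau$ with coefficients in the maximal ideal of $\CC[[v,Q]]$, where $v$ contains at least one variable $v_1$. There is a matrix $U\equiv1$ over $\CC(q)[[v,Q]]$ such that $(N_\tau^\zeta)^{-1}U$ is regular for all $\zeta$. Indeed, modulo a given power of $(v,Q)$, all but finitely many $N^\zeta_\tau$ reduce to their constant terms. So at each order in $(v,Q)$ only finitely many polar parts have to be removed, and this is done by adding partial fractions to $U$. The inverses of the matrices $(N_\tau^\zeta)^{-1}U$ are regular too, since their constant terms are units. Thus $E_\tau=U\K_+$.

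Take $f\in E_\tau$ over $\CC[[v,Q]]$, with $f\equiv1$. By Lemma 2(iii), $G'f\in E_{\tau+a}$ for some $a\in K\otimes I$, where $I=(\la,v,Q)$. By \eqref{qde}, up to terms quadratic in $a$,
\[ M(\tau+a)^{-1}=(1+z^{-1}a\bullet)\,M(\tau)^{-1}.\]
Suppose that $a\equiv0$ modulo $(\la^n)+I^j$. Then, modulo $(\la^n)+I^{j+1}$, the polar part of $M(\tau+a)^{-1}G'f$ is $a/z$ times a unit of $K$. It must vanish, so $a\equiv0$ modulo $(\la^n)+I^{j+1}$. By induction, $a$ is divisible by $\la^n$.

Now work modulo $\la^{n+1}$. For $\zeta\neq1$ we have $N^\zeta_{\tau+a}\equiv N^\zeta_\tau$, because $\Psi^ma\equiv0$ for $m>1$. At $\zeta=1$, the series $M(\tau+a)^{-1}f$ has at most a simple pole. In both cases, regularity of $(N^\zeta_{\tau+a})^{-1}G'f$ implies that of $(N^\zeta_\tau)^{-1}Bf$. Hence $B_jf\in E_\tau$.

Apply this to $f=U1$ and to $f=U(1+v_1f')$ with $f'\in\K_+$. We find that $U^{-1}B_jU$ preserves $\K_+$. It is thus regular at every $\zeta$, and so is $(N_\tau^\zeta)^{-1}B_jN_\tau^\zeta$. Since $\tau$ was arbitrary, Proposition 1(c) proves the claim.

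For $k>1$ we have $\Psi^k(\la^nB)\equiv0\bmod\la^{n+1}$. Therefore
\[ \Gamma(D+\la^nB)\equiv\Gamma(D)\Big(1+\frac{\la^nB}{1-q}\Big)\equiv G\mod\la^{n+1}.\]
Induction on $n$ produces the required $D$. The first of these congruences also shows that $D$ is unique.

\medskip

{\tt Part (b).} An element of $\H$ is a scalar series plus a nilpotent $h\in\H$. If $h\neq0$, let $z^j$ be the highest power of $z$ dividing $M^{-1}hM$. By Proposition 1(a), the reduction of $z^{-j}M^{-1}hM$ modulo $z$ is a quantum multiplication. It is non-zero and nilpotent, contrary to the hypothesis. Thus $\H=\CC[[z]]$.

Let $Q^eg\in\E$. Write $e=a-c$ with $a,c\geq0$ and $a_ic_i=0$. We have $\eth^c=Q^{-c}\rho(y)$, where
\[ \rho(y)=\prod_i\prod_{0\leq j<c_i}(1-q^{-j}y_i)^{\nu_i}.\]
So $Q^eg=Q^ag'\eth^c$, with $g'(d)=g(d+c)/\rho(Pq^{d+c})$. We check that $g'$ is smooth. It has no poles at points of $\CC^\times$ of infinite order. Let $\gamma\in\CC[[z,x]]$ represent $g$ at a root of unity, on the residue class $r$. There $\rho$ is a unit times the product of the factors $(x_i-jz)^{\nu_i}$ with $0\leq j<c_i$ and $j\equiv r_i$. For such $i$ and $j$, the multiplier $g$ vanishes whenever $d_i=j$. Hence $\gamma|_{x_i=jz-p_i}=0$ identically in the other variables. As $1,p_i,\dots,p_i^{\nu_i-1}$ are linearly independent, $\gamma$ is divisible by $(x_i-jz)^{\nu_i}$. These factors are pairwise coprime, so $\gamma$ is divisible by $\rho$. Thus $g'$ is smooth. In particular, its values lie in $\CC[p][q^{\pm1}]$.

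It remains to show that on any finite set $S$ of degrees, $g'$ agrees with a Laurent polynomial in $y$ and $q$. The restrictions of such polynomials form a $\CC[q^{\pm1}]$-submodule of $K[q^{\pm1}]^S$, so membership can be checked after completion at each $\zeta$. At a root of unity, $g'$ is given by power series centered at the distinct points $(y,q)=(\zeta^r,\zeta)$. At other $\zeta$ the same is true, since the points $\zeta^d$, $d\in S$, are distinct. In both cases, the Chinese remainder theorem matches these series to any order by a Laurent polynomial. $\square$

\section*{Application to reconstruction}

For series $F=\sum F_nw^n$ and $f=\sum f_nv^n$ in two sets of variables of equal size, put
\[ \lan F,f\ran=\sum_n(q)_nF_nf_n,\qquad(q)_n=\prod_\alpha\prod_{r=1}^{n_\alpha}(1-q^r).\]
We set $\Psi^kw_\alpha=w_\alpha^k$, so that $\Gamma(h)$ makes sense for small scalar series $h$ in $w$.

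\medskip

{\tt Lemma 3.} {\em Let $f$ lie in $\L$ over $\gL[[v]]$, and let $h$ be a polynomial in $w$ with coefficients in $\gL_0[q^{\pm1}][[\la,Q]]$. Then $\lan\Gamma(\mu h),f\ran$ lies in $\L$ over $\gL[[\mu]]$.}

\medskip

{\tt Proof.} Regard $\la$ and the $v_\alpha$ as Novikov's variables with $p=0$, and let $\mu$ take the role of $\la$. The $q$-derivative in $v_\alpha$ takes $v_\alpha^n$ to $(1-q^n)v_\alpha^{n-1}$. Hence $\lan F,f\ran=F(\eth_v)f|_{v=0}$. Apply Theorem 1 with $D=\mu h(\eth_v)$, and put $v=0$. $\square$

\medskip

Choose a basis $1,\phi_1,\dots,\phi_N$ of $K$, and put
\[ J=\J(v_1\phi_1+\dots+v_N\phi_N).\]
Since $\Psi^kv_\alpha=v_\alpha^k$, this is a J-function of the symmetrized theory. It records only the invariant parts of sheaf cohomology, and its input contains no descendants.

\medskip

{\tt Corollary 1.} {\em For every $X$, the cone $\L$ is parameterized bijectively by
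\[ f_h=\lan\Gamma(h),J\ran,\qquad h=h_0+h_1w_1+\dots+h_Nw_N,\]
where the $h_\alpha\in\gL_0[q^{\pm1}][[\la,Q]]$ vanish modulo $\gL_+$.}

\medskip

{\tt Proof.} By Lemma 3 and Lemma 2(ii), $f_h\in\L$. Modulo $\gL_+$, the series $J$ begins with $1-q+\sum v_\alpha\phi_\alpha$. So if $h$ changes by a term $h'$ with coefficients in $\gL_+^n$, then $[f_h]_+$ changes by $h'_0+\sum h'_\alpha\phi_\alpha$ modulo $\gL_+^{n+1}$. By successive approximations, each input of $\J$ comes from exactly one $h$. $\square$

\medskip

{\tt Remark.} The reconstruction theorems \cite[Theorem 2]{G8} and \cite[Theorem 4]{G10} start from less data, namely one point of $\L$, but they cover the whole cone only when line bundles generate $K$. Corollary 1 needs no such assumption.

\section*{Kernels and $\Gamma$-operators}

We now drop the condition $G\equiv1\bmod\la$. The series
\[ \mathbf I=\Gamma(u_1Q_1+\dots+u_sQ_s)\,J=\sum_{d\geq0}\frac{u^dQ^d}{(q)_d}\,J\]
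lies in $\L$ over $\gL[[u,v]]$. This follows from Theorem 1, with each $u_i$ in turn in the role of $\la$.

\medskip

{\tt Theorem 2.} {\em For any $X$, let $G$ be an operator which maps $1-q+\gL_+\K$ to itself. Then $G\L\subset\L$ if and only if $G\mathbf I\in\L$.}

\medskip

{\tt Proof.} Necessity is Lemma 2(iii). For sufficiency, we must show that $Gf_h\in\L$ for all $h$ as in Corollary 1. By continuity and Lemma 2(i), we may assume that $h$ is polynomial in $Q$. Let $\tilde h$ be obtained from $h$ by replacing each $Q_i$ with a new variable $w_i'$, paired with $u_i$. Pairing with $\sum u^dQ^d/(q)_d$ substitutes $Q$ for $w'$, so
\[ f_{\mu h}=\lan\Gamma(\mu\tilde h),\mathbf I\ran.\]
At each power of $\mu$, the series $\Gamma(\mu\tilde h)$ is a polynomial in $w,w'$ with coefficients free of $Q$. Therefore $Gf_{\mu h}=\lan\Gamma(\mu\tilde h),G\mathbf I\ran$, which lies in $\L$ by Lemma 3. The series $f_{\mu h}$ is polynomial in $\mu$ modulo each power of $(\la,Q)$, and is congruent to $1-q$ modulo $(\la,Q)$. By our assumptions on $G$, the same is true of $Gf_{\mu h}$. Lemma 2(ii) allows us to put $\mu=1$. $\square$

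\medskip

For general $X$ this is a criterion rather than a list of symmetries. For the point it becomes a list, because $G\mathbf I$ is then the generating function of the matrix of $G$.

\medskip

{\tt Corollary 2.} {\em For $X=pt$, the formula
\[ \sum_{d\geq0}G(Q^d)\frac{u^d}{(q)_d}=e^{\sum_{k>0}\Psi^k(h)/k(1-q^k)}\]
is a bijection between all operators $G$ with $G\L\subset\L$ and all $h\in\gL_0[u,q^{\pm1}][[\la,Q]]$ vanishing at $\la=Q=0$.}

\medskip

{\tt Proof.} Here $J=1-q$, and by Corollary 1 the cone consists of the series $(1-q)\Gamma(h_0)$, as in \cite{G3}. It contains $1-q$, and $(1-q)(1+Q^d)$ for $d\neq0$. So $G\L\subset\L$ forces $G(1)\equiv1$ and $G(Q^d)\equiv0$ modulo $\gL_+$, which is the hypothesis of Theorem 2. Continuity of $G$ means that the left side of the formula is polynomial in $u$ modulo each power of $\gL_+$. Such series congruent to $1$ are uniquely written as $\Gamma(h)$, with $h$ as in the statement but rational in $q$. Finally, $G\mathbf I=(1-q)\Gamma(h)$ lies in $\L$ exactly when the coefficients of $h$ are Laurent polynomials in $q$. $\square$

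\medskip

{\tt Examples.} By the $q$-binomial theorem, the following $h$ correspond to operators multiplying $Q^d$ by the factors shown:
\[ \begin{array}{l|l}
h&\text{factor}\\ \hline
(1-\la q)uQ&\prod_{r=1}^d(1-\la q^r)\\
(1-q)uQ&\prod_{r=1}^d(1-q^r)\\
-uQ&(-1)^dq^{d(d-1)/2}\\
u_1Q_1+u_2Q_2-u_1u_2Q_1Q_2&q^{d_1d_2}
\end{array}\]
The first is one of the $\Gamma$-operators of \cite{G4}, and the second is its value at $\la=1$. The inverse of the second does not preserve $\L$, since its $h$ begins with $uQ/(1-q)$. The last two are the twists by quadratic forms known from \cite[Theorem 9]{KS}.

\medskip

{\tt Remark.} Up to conventions, the series $\Gamma(h)$ are the {\em admissible series} of Kontsevich and Soibelman \cite{KS}, who also showed that their analogues in a quantum torus form a group. For operators on symmetric functions, Mellit \cite{Me} proved by a sum over graphs that an admissible kernel takes admissible series to admissible ones. This is a counterpart of the ``if'' part of Corollary 2. The idea of characterizing linear preservers by their value on one test function appears in the work of Borcea and Br\"and\'en on stable polynomials \cite{BB}.

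\end{document}
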